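\documentclass[a4paper,12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\TMV}{\mathscr{T}_{\mathscr{H}}}
\newcommand{\trs}{\operatorname{Tr}_{\mathrm{s}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemme}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Gluing analytic torsion forms]{Rotation of a collar \\ and analytic torsion forms}
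\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the gluing formula of Puchol, Zhang and Zhu
for Bismut-Lott analytic torsion forms,
for an arbitrary flat vector bundle and an arbitrary base.
We join the two sides of the formula by rotating into each other
two copies of a collar of the cutting hypersurface.
This adds a bounded operator to the de Rham operator and leaves its domain fixed.
No adiabatic limit, Witten deformation or local index computation is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ray and Singer \cite{rs} introduced the analytic torsion of a flat vector bundle
as a spectral counterpart of the Reidemeister-Franz torsion.
The two invariants were compared by Cheeger \cite{ch} and M{\"u}ller \cite{mu} in the unitary case,
and by Bismut and Zhang \cite{bz} in general.
For a smooth fibration,
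Bismut and Lott \cite{bl} extended the analytic torsion to an even differential form on the base (BL-torsion).
Igusa \cite{ig} characterized higher torsion invariants by two axioms, transfer and additivity.
For BL-torsion, transfer follows from a theorem of Ma \cite{ma},
and additivity amounts to a gluing formula.

For a single manifold, gluing formulas were obtained by
L{\"u}ck \cite{lu}, Vishik \cite{vi}, Br{\"u}ning and Ma \cite{bm} and Lesch \cite{les}, among others.
For families, Zhu defined BL-torsion in the presence of a boundary.
He proved a gluing formula when there is a fiberwise Morse function \cite{zhu1},
and when the fiberwise cohomology of the hypersurface vanishes \cite{zhu2}.
The general case is due to Puchol, Zhang and Zhu \cite{pzz},
who combine an adiabatic limit, scattering theory and a Witten deformation.
Yan \cite{yan} gave a simpler proof, using a Witten deformation by non-Morse functions
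and the formulation with absolute and relative boundary conditions.
The two formulations are compared in \cite{zhu3}.
The problem has also been studied by analytic surgery \cite{so}.

All these treatments of the general case take a singular limit of the fiberwise operator.
In this paper we prove the theorem of \cite{pzz} with a regular perturbation instead.
We first state the result.
\\

\noindent\textbf{Gluing formula.}
Let $\pi: M\rightarrow S$ be a smooth fibration with closed fiber $Z$,
and let $(F,\n^F)$ be a flat complex vector bundle over $M$.
Let $N\subseteq M$ be a hypersurface which fibers over $S$, with fiber $Y$,
and cuts $M$ into two pieces $M_1'$ and $M_2'$.
Fix a fiberwise collar $IN=[-1,1]\times N$, with fiber $IY=[-1,1]\times Y$,
such that $IN\cap M_1'=[-1,0]\times N$.
We write $u$ for the coordinate on $[-1,1]$. Set
\begin{equation}
M_0=M\;,\quad M_1=M_1'\cup IN\;,\quad M_2=M_2'\cup IN\;,\quad M_3=IN\;,
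\end{equation}
and let $Z_j$ be the fiber of $M_j\rightarrow S$.

Choose a horizontal bundle $T^HM$, a metric $g^{TZ}$ and a Hermitian metric $h^F$.
As in \cite{pzz}, we assume that they are product on $IN$.
This means that $g^{TZ}=du^2+g^{TY}$ there,
and that $T^HM$, $g^{TY}$ and $(F,\n^F,h^F)$ are pulled back from $N$.

Let $Q^S$ be the space of real even forms on $S$, and let $Q^{S,0}$ be the subspace of exact forms.
Let $\TT_j\in Q^S$ be the analytic torsion form of $M_j\rightarrow S$ with absolute boundary condition
(see \textsection\ref{ss-atf}), and write $\TT=\TT_0$.
The bundles $H_j^\bullet=H^\bullet(Z_j,F)$ carry flat Gauss-Manin connections and $L^2$-metrics.
They form the Mayer-Vietoris exact sequence of flat vector bundles
\begin{equation}
\label{eq-mv}
\cdots\rightarrow H^k_0\xrightarrow{\alpha}H^k_1\oplus H^k_2\xrightarrow{\beta}H^k_3
\xrightarrow{\delta}H^{k+1}_0\rightarrow\cdots\;,
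\end{equation}
in which $H_0^k$ is placed in degree $3k$.
Here $\alpha$ is the restriction and $\beta(\tau_1,\tau_2)=\tau_1|_{IY}-\tau_2|_{IY}$.
The other sign conventions give isometric complexes.
Let $\TMV\in Q^S$ be the torsion form of \eqref{eq-mv} (see \textsection\ref{ss-tf}).

\begin{thm}[Puchol-Zhang-Zhu \cite{pzz}]
\label{thm-main}
We have
\begin{equation}
\TT-\TT_1-\TT_2+\TT_3+\TMV\in Q^{S,0}\;.
\end{equation}
\end{thm}

\noindent\textbf{Rotation of the collar.}
Each of the manifolds $Z\sqcup IY$ and $Z_1\sqcup Z_2$ has two sheets over the collar and one sheet elsewhere.
Let $\rho(u)$ go from $0$ to $1$ inside the collar.
For a form $\sigma$ on $Z$ and a form $\eta$ on $IY$, set
\begin{equation}
d_\theta(\sigma,\eta)=\big(d\sigma+\theta\,d\rho\wedge\eta\,,\;d\eta-\theta\,d\rho\wedge\sigma\big)\;,
\qquad 0\leqslant\theta\leqslant\pi/2\;.
\end{equation}
Over the collar, $d_\theta$ is the conjugate of $d$ by the rotation of angle $\theta\rho$.
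The proof rests on three properties of this family.
\begin{itemize}
\item[-] Locally, $d_\theta$ is unitarily equivalent to $d$.
Hence the small time asymptotics of the integrand of the torsion do not depend on $\theta$.
\item[-] For $\theta>0$, $d_\theta$ is conjugate to the de Rham operator of $Z_1\sqcup Z_2$,
and for $\theta=\pi/2$ the conjugation is unitary.
Hence the variation in $\theta$ is given by an anomaly formula.
\item[-] At $\theta=0$, the derivative of $d_\theta$ acts on cohomology by the map $\delta$ in \eqref{eq-mv}.
Since \eqref{eq-mv} is exact, first order perturbation theory accounts for all the small eigenvalues.
\end{itemize}
Besides the definitions, we only use the standard elliptic and Hodge theory of a compact manifold with boundary,
and three finite dimensional results of \cite{bl} recalled in \textsection\ref{ss-tf}.
\\

\noindent\textbf{Origin of the ideas.}
The closest earlier method is that of Vishik \cite{vi},
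who, for a single manifold, deformed the transmission condition along $Y$ by an angle.
Br{\"u}ning and Lesch \cite{brl2} and Lesch \cite{les}
converted such deformations into families with fixed domain by gauge transformations.
Our family is a variant of this idea, adapted to the overlapping pieces of \cite{pzz}.
Cut-and-paste unitaries like the one at $\theta=\pi/2$ were used by Bunke \cite{bu1,bu2}
for the relative index and the $\eta$-invariant.
The formula $\delta[\eta]=[d\rho\wedge\eta]$ is classical \cite[\textsection 2]{bt}.
Lemma \ref{lem-comp} is a quantitative form of the usual large time argument
(\cite[Chapter 9]{bgv}, \cite[Thm. 2.13]{bl}),
and Proposition \ref{prop-trans} adapts the transgression argument of \cite{bl}.
\\

The plan of the paper is the following.
In \textsection\ref{s-prel}, we prove a resolvent estimate and recall the torsion forms.
In \textsection\ref{s-glue}, we construct the deformation, state four intermediate results,
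and deduce Theorem \ref{thm-main}.
These results are proved in \textsection\ref{s-anom}, \ref{s-small}, \ref{s-mv}.
\\

\noindent\textbf{Notations.}
We may assume that $S$ is connected. It need not be compact.
All estimates and limits are uniform on compact subsets of $S$.

For continuous complex forms on $S$,
we write $a\equiv a'$ if $a$ and $a'$ have the same integral over every smooth singular cycle.
This relation passes to locally uniform limits and to integrals over a compact set of parameters.
By the theorems of Stokes and de Rham,
an element $a\in Q^S$ lies in $Q^{S,0}$ if and only if $a\equiv0$.

On a $\Z$-graded space, $\NN$ is the number operator and $\trs=\tr[(-1)^\NN\,\cdot\,]$.
Tensor products and commutators are graded.
We write $\chi'(W)=\sum_k(-1)^kk\rk W^k$.
The map $\varphi$ multiplies forms of degree $2k$ on $S$ by $(2\pi i)^{-k}$. We set
\begin{equation}
f(z)=ze^{z^2}\;,\qquad
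\gamma(t)=f'\Big(\frac{i\sqrt t}{2}\Big)\;,\qquad
f^\wedge(X)=\varphi\trs\Big[\frac{\NN}{2}f'(X)\Big]\;.
\end{equation}
Finally, $\lVert\cdot\rVert$ is the operator norm and $\lVert\cdot\rVert_p$ is the Schatten $p$-norm.

\section{Preliminaries}
\label{s-prel}

In \textsection\ref{ss-calc}, we prove the estimate that governs all the large time limits in this paper.
In \textsection\ref{ss-tf}, we collect some properties of finite dimensional torsion forms.
In \textsection\ref{ss-atf}, we recall the analytic torsion forms.

\subsection{Functional calculus and a resolvent estimate}
\label{ss-calc}

Let $\HH$ be a $\Z$-graded Hilbert space with finitely many nonzero components.
Let $\Lambda$ be the exterior algebra of a Euclidean space, such as $T^*_sS$.
Fix an integer $p\geqslant1$.
We call an operator $X=X^{[0]}+X^{[+]}$ on $\Lambda\otimes\HH$ \emph{admissible}
if $X^{[0]}$ is an odd skew-adjoint operator on $\HH$, possibly unbounded,
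and $X^{[+]}\in\Lambda^{>0}\otimes\mathrm{End}(\HH)$ is odd and bounded.
For $|\mathrm{Re}\,\lambda|\geqslant1$, we have the finite sum
\begin{equation}
\label{eq-neumann}
(\lambda-X)^{-1}=\sum_{k\geqslant0}(\lambda-X^{[0]})^{-1}\big(X^{[+]}(\lambda-X^{[0]})^{-1}\big)^k\;.
\end{equation}
Thus $\lVert(\lambda-X)^{-1}\rVert$ is bounded in terms of $\dim\Lambda$ and $\lVert X^{[+]}\rVert$ alone.

Let $\Gamma$ be the oriented boundary of the strip $|\mathrm{Re}\,\lambda|\leqslant1$.
Let $g(z)$ be a polynomial times $e^{z^2}$, and set $g_p(z)=(2-z)^pg(z)$. Then
\begin{equation}
\label{eq-calc}
g(X)=\frac{1}{2\pi i}\int_\Gamma g(\lambda)(\lambda-X)^{-1}d\lambda=(2-X)^{-p}g_p(X)\;.
\end{equation}
Suppose that $\lVert(1-X^{[0]})^{-1}\rVert_p<\infty$.
By \eqref{eq-calc}, $g(X)$ is of trace class,
and it varies smoothly in trace norm under bounded admissible perturbations of $X$.
For such a smooth family $X_r$, we have the standard identities
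\begin{equation}
\label{eq-ms}
\partial_r\trs\big[f(X_r)\big]=\trs\big[(\partial_rX_r)f'(X_r)\big]\;,\qquad
\trs\big[f'(X)\big]=\trs\big[\mathrm{Id}_{\Ker X^{[0]}}\big]\;.
\end{equation}
The first one follows from Duhamel's formula.
For the second, write $f'(z)=q(z^2)$ and take $X_r=X^{[0]}+rX^{[+]}$.
The derivative of $\trs[q(X_r^2)]$ is the supertrace of $[X_r,X^{[+]}q'(X_r^2)]$, which vanishes.
At $r=0$ the identity is the McKean-Singer formula.

\begin{lemme}
\label{lem-comp}
Let $V$ be an odd skew-adjoint operator on $\HH$ with $\lVert(1-V)^{-1}\rVert_p<\infty$.
Let $P$ be the orthogonal projection onto $\Ker V$,
and let $G$ be the inverse of $V$ on $(\Ker V)^\perp$, extended by zero.
Let $B$ and $B_0$ be bounded admissible operators on $\Lambda\otimes\HH$ and $\Lambda\otimes\Ker V$. Set
\begin{equation}
\e=\lVert G\rVert_p\big(1+\lVert B\rVert\big)^2+\lVert PBP-B_0\rVert\;.
\end{equation}
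Then, for $|\mathrm{Re}\,\lambda|\geqslant1$,
\begin{align}
\label{eq-comp1}
\big\lVert(\lambda-V-B)^{-1}-(\lambda-B_0)^{-1}P\big\rVert_p&\leqslant C|\lambda|\,\e\;,\\
\label{eq-comp2}
\big\lVert f'(V+B)-f'(B_0)P\big\rVert_1&\leqslant C\e(1+\e)^{p-1}\;,
\end{align}
where $C$ only depends on $p$, $\dim\Lambda$
and upper bounds for $\rk P$, $\lVert B^{[+]}\rVert$, $\lVert B_0^{[+]}\rVert$.
\end{lemme}

\begin{proof}
Set $R=(\lambda-V-B)^{-1}$ and $R_0=(\lambda-B_0)^{-1}P$.
By \eqref{eq-neumann}, $\lVert R\rVert\leqslant C$ and $\lVert R_0\rVert_1\leqslant C$.
Multiplying the identity $(\lambda-V-B)R=1$ on the left by $G$ and by $R_0$, we get
\begin{align}
\begin{split}
(1-P)R&=G\big((\lambda-B)R-1\big)\;,\\
PR-R_0&=R_0(PBP-B_0)PR+R_0B(1-P)R\;.
\end{split}
\end{align}
This gives \eqref{eq-comp1}.

Now take $\lambda=2$.
Then $\lVert R\rVert_p\leqslant C(1+\e)$,
and H{\"o}lder's inequality yields $\lVert R^p-R_0^p\rVert_1\leqslant C\e(1+\e)^{p-1}$.
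By \eqref{eq-calc} with $g=f'$,
\begin{equation}
g(V+B)-g(B_0)P=(R^p-R_0^p)\,g_p(V+B)+R_0^p\big(g_p(V+B)-g_p(B_0)P\big)\;.
\end{equation}
By the contour integral in \eqref{eq-calc} and by \eqref{eq-comp1},
$g_p(V+B)$ has norm at most $C$, and the last parenthesis has norm at most $C\e$.
This proves \eqref{eq-comp2}.
\end{proof}

\subsection{Torsion forms}
\label{ss-tf}

Let $(W^\bullet,\partial)$ be a finite complex of flat vector bundles over $S$, with Hermitian metric $h$.
Its cohomology $H^\bullet$ is a flat bundle,
which inherits a metric from the identification with $\Ker(\partial^*-\partial)$.
Set
\begin{equation}
\omega^W=h^{-1}\n^Wh\;,\qquad X^W_t=\frac{\sqrt t}{2}(\partial^*-\partial)+\frac12\omega^W\;.
\end{equation}
If $\omega$ is any $1$-form with values in degree preserving endomorphisms of $W$,
then the positive even powers of $\omega$ are traceless on each $W^k$. Hence
\begin{equation}
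\label{eq-rank}
\tr\big[f'(\omega/2)|_{W^k}\big]=\rk W^k\;,\qquad f^\wedge(\omega/2)=\chi'(W)/2\;.
\end{equation}
By \eqref{eq-rank} and Lemma \ref{lem-comp},
\begin{equation}
\label{eq-fd}
f^\wedge(X^W_t)=
\begin{cases}
\chi'(W)/2+\OO(t^{1/2})&\text{for }t\leqslant1\;,\\
\chi'(H)/2+\OO(t^{-1/2})&\text{for }t\geqslant1\;.
\end{cases}
\end{equation}
The torsion form \cite[Def. 2.20]{bl} is
\begin{equation}
\label{eq-tf}
\TT(W)=-\int_0^\infty\Big\{f^\wedge(X^W_t)-\frac{\chi'(H)}{2}
-\frac{\chi'(W)-\chi'(H)}{2}\gamma(t)\Big\}\frac{dt}{t}\in Q^S\;.
\end{equation}
It is additive under orthogonal direct sums.
By \eqref{eq-ms}, it is unchanged by an even shift of the grading.
Its value at a point of $S$ only depends on the values of $h$, $\partial$ and $\omega^W$ at this point.
Moreover, \emph{it is a continuous function of these values as long as the rank of $\partial$ is constant}.
Indeed, the estimates \eqref{eq-fd} are then locally uniform, and dominated convergence applies.

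We will use the following results from \cite[Prop. 2.6, Thms. 2.22, 2.24]{bl}.
\begin{itemize}
\item[(a)] We have $\omega^H=P\omega^WP$, where $P$ is the orthogonal projection onto $\Ker(\partial^*-\partial)$.
\item[(b)] We have $d\TT(W)=f(W)-f(H)$,
where $f(W)=(2\pi i)^{1/2}\trs\big[f\big((2\pi i)^{-1/2}\omega^W/2\big)\big]$.
\item[(c)] If $W$ is exact and $h_r$ is a smooth family of metrics, with associated forms $\omega^W_r$, then
\begin{equation}
\label{eq-fd-anom}
\TT(W,h_{r_2})-\TT(W,h_{r_1})\equiv
\int_{r_1}^{r_2}\varphi\trs\Big[\frac12h_r^{-1}(\partial_rh_r)f'(\omega_r^W/2)\Big]dr\;.
\end{equation}
\end{itemize}

\begin{lemme}
\label{lem-scale}
Suppose that $W$ is exact.
If $\partial|_{W^i}$ is multiplied by $r>0$, then, up to $\equiv$,
the torsion form increases by $(-1)^{i+1}\rk(\partial|_{W^i})\log r$.
\end{lemme}

\begin{proof}
Up to isometry, this operation multiplies the metric on $\bigoplus_{k>i}W^k$ by $r^2$.
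We apply \eqref{eq-fd-anom}, \eqref{eq-rank}
and the identity $\sum_{k>i}(-1)^k\rk W^k=(-1)^{i+1}\rk(\partial|_{W^i})$.
\end{proof}

The next lemma is proved by deformation to the split case, as in \cite[Appendix I]{bl}.

\begin{lemme}
\label{lem-four}
Let $v:E\rightarrow E'$ be a morphism of flat vector bundles with Hermitian metrics,
placed in two consecutive degrees.
Give $\Ker v$ and $\Coker v$ the induced metrics. Then
\begin{equation}
\TT\big(0\rightarrow\Ker v\rightarrow E\rightarrow E'\rightarrow\Coker v\rightarrow0\big)
\equiv\TT\big(0\rightarrow E\rightarrow E'\rightarrow0\big)\;.
\end{equation}
\end{lemme}

\begin{proof}
By (b), the difference of the two sides is closed.
The same fact over $S\times[0,1]$ shows that its class does not depend on the metrics on $E$ and $E'$.

Multiply the metric by $r^2$ on $\Ker v$ and by $r^{-2}$ on $(\im v)^\perp$.
The connections are triangular in the splittings
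$E=\Ker v\oplus(\Ker v)^\perp$ and $E'=\im v\oplus(\im v)^\perp$.
Up to isometry, the only effect on the two complexes is therefore
to multiply the off-diagonal parts of the connections by $r$.
Letting $r\rightarrow0$ and using continuity, we may assume that both splittings are flat.

Then each complex is the orthogonal sum of $(\Ker v)^\perp\rightarrow\im v$
and of complexes whose differential is zero or an identity map.
For a zero differential, the integrand of \eqref{eq-tf} vanishes by \eqref{eq-rank}.
For an identity map, we have $(X_t^W)^2=((\omega^W)^2-t)/4$.
Thus $f^\wedge(X_t^W)=\chi'(W)\gamma(t)/2$, and the integrand vanishes again.
\end{proof}

\subsection{Analytic torsion forms}
\label{ss-atf}

Let $\FF_j=\Omega^\bullet(Z_j,F)$ be the bundle over $S$ of fiberwise forms
that are smooth up to the boundary, with no boundary condition.
Let $d$ be the fiberwise de Rham operator.
By \cite[Props. 3.4, 3.7]{bl}, the de Rham operator of $M_j$ and its formal adjoint for the fiberwise $L^2$-metric
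are the flat superconnections
\begin{equation}
\label{eq-super}
d+\n+i_{\mathcal T}\;,\qquad d^*+\n+\omega-\mathcal T^*\!\wedge\;.
\end{equation}
Here $\n$ is the horizontal Lie derivative and $\n+\omega$ is its adjoint connection.
The tensor $\mathcal T$ is the curvature of $T^HM$, and $\mathcal T^*$ is its metric dual.
The operators $\omega$ and $\hat c(\mathcal T)=\mathcal T^*\!\wedge+i_{\mathcal T}$ are of order zero. Set
\begin{equation}
\mathscr D_{j,t}=\frac{\sqrt t}{2}(d^*-d)+\frac12\omega-\frac{1}{2\sqrt t}\hat c(\mathcal T)\;.
\end{equation}

From now on $p=\dim Z+1$.
We use the following standard facts (see \cite[\textsection 4]{brl1}).
The operator $d^*-d$ is skew-adjoint on the space of forms of Sobolev class one
satisfying the absolute boundary condition $i_{\partial/\partial u}\sigma|_{\partial Z_j}=0$,
and its resolvent has finite $p$-norm.
This domain is $\mathrm{Dom}\,\bar d\cap\mathrm{Dom}\,\bar d^*$, where $\bar d$ is the $L^2$-closure of $d$ on $\FF_j$.
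The range of $\bar d$ is closed,
and the natural maps identify $\Ker(d^*-d)$, $H_j$ and the cohomology of $\bar d$.

In particular, $\mathscr D_{j,t}$ is admissible.
The analytic torsion form (\cite[Def. 3.22]{bl}, \cite{zhu1}) is the element of $Q^S$ given by
\begin{equation}
\label{eq-atf}
\TT_j=-\int_0^\infty\Big\{f^\wedge(\mathscr D_{j,t})-\frac{\chi'(H_j)}{2}
-\Big(\frac{\dim Z\,\rk F\,\chi(Z_j)}{4}-\frac{\chi'(H_j)}{2}\Big)\gamma(t)\Big\}\frac{dt}{t}\;.
\end{equation}

\section{Gluing formula for analytic torsion forms}
\label{s-glue}

In \textsection\ref{ss-def}, we construct the deformation and describe its cohomology.
In \textsection\ref{ss-inter}, we state the intermediate results and derive Theorem \ref{thm-main} from them.

\subsection{A one-parameter deformation}
\label{ss-def}

Fix a smooth function $\rho:[-1,1]\rightarrow[0,1]$
with $\rho=0$ for $u\leqslant-1/2$ and $\rho=1$ for $u\geqslant1/2$.
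We extend it to $M$ by $0$ on $M_1\setminus IN$ and by $1$ on $M_2\setminus IN$.

Set $\EE=\FF_0\oplus\FF_3$.
Over the collar, an element $(\sigma,\eta)$ of $\EE$ is a pair of forms on $IY$,
so $2\times2$ matrices of functions of $u$ act on it.
By the product assumptions,
\begin{equation}
\label{eq-commute}
\text{such matrices commute with }\ \n,\ \omega,\ i_{\mathcal T},\ \mathcal T^*\!\wedge\ \text{ and }\ \NN\;.
\end{equation}
Set
\begin{equation}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\;,\qquad b=d\rho\wedge J\;.
\end{equation}
The operator $b$ on $\EE$ is of order zero and is supported in $|u|\leqslant1/2$.
For $\theta\in[0,\pi/2]$ and $t>0$, set
\begin{equation}
d_\theta=d+\theta b\;,\qquad V_\theta=d_\theta^*-d_\theta\;,\qquad
X_{\theta,t}=\frac{\sqrt t}{2}V_\theta+\frac12\omega-\frac{1}{2\sqrt t}\hat c(\mathcal T)\;.
\end{equation}
We give $V_\theta$ and $X_{\theta,t}$ the domain of $V_0$ described in \textsection\ref{ss-atf}.
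Then $X_{\theta,t}$ is admissible, and $X_{0,t}=\mathscr D_{0,t}\oplus\mathscr D_{3,t}$.
Let $P_\theta$ be the orthogonal projection onto $\Ker V_\theta$,
and let $G_\theta$ be the inverse of $V_\theta$ on $(\Ker V_\theta)^\perp$, extended by zero.

We define $\Phi_\theta:\EE\rightarrow\FF_1\oplus\FF_2$, $(\sigma,\eta)\mapsto(\tau_1,\tau_2)$, by
\begin{align}
\label{eq-Phi}
\begin{split}
\tau_1&=\cos(\theta\rho)\,\sigma+\sin(\theta\rho)\,\eta\;,\\
\tau_2&=\cos(\theta(1-\rho))\,\sigma-\sin(\theta(1-\rho))\,\eta\;.
\end{split}
\end{align}
The terms containing $\eta$ extend smoothly by zero to $Z_1$ and $Z_2$ respectively.

\begin{prop}
\label{prop-Phi}
For $\theta\in(0,\pi/2]$, the map $\Phi_\theta$ is bijective,
$\Phi_\theta$ and $\Phi_\theta^{-1}$ are $L^2$-bounded, and $d_\theta=\Phi_\theta^{-1}d\,\Phi_\theta$.
The map $\Phi_{\pi/2}$ is unitary and conjugates $X_{\pi/2,t}$ to $\mathscr D_{1,t}\oplus\mathscr D_{2,t}$.
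\end{prop}

\begin{proof}
The inverse is given by
\begin{align}
\label{eq-Phi-inv}
\begin{split}
\sigma&=\big(\sin(\theta(1-\rho))\,\tau_1+\sin(\theta\rho)\,\tau_2\big)/\sin\theta\;,\\
\eta&=\big(\cos(\theta(1-\rho))\,\tau_1-\cos(\theta\rho)\,\tau_2\big)/\sin\theta\;,
\end{split}
\end{align}
and these are smooth forms on $Z$ and on $IY$.
Applying $d$ to \eqref{eq-Phi} gives $d\,\Phi_\theta=\Phi_\theta d_\theta$.
For $\theta=\pi/2$, the matrix in \eqref{eq-Phi} is orthogonal.
Moreover, $(\tau_1,\tau_2)$ equals $(\sigma,-\eta)$ near $u=-1$ and $(\eta,\sigma)$ near $u=1$,
so the boundary conditions correspond.
We conclude by \eqref{eq-commute}.
\end{proof}

Write $H_{12}=H_1\oplus H_2$, and let $\theta>0$.
As $b$ is bounded, the closure of $d_\theta$ is $\bar d_\theta=\bar d+\theta b$,
and $V_\theta=\bar d_\theta^*-\bar d_\theta$.
By Proposition \ref{prop-Phi}, $\bar d_\theta$ is conjugate to the operator $\bar d$ of $Z_1\sqcup Z_2$.
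Thus $\im\bar d_\theta$ is closed, $\Ker V_\theta$ is its orthogonal complement in $\Ker\bar d_\theta$,
and we have mutually inverse graded isomorphisms
\begin{equation}
\label{eq-hodge}
\Ker V_\theta\rightarrow H_{12}\;,\ x\mapsto[\Phi_\theta x]\;;\qquad
H_{12}\rightarrow\Ker V_\theta\;,\ [\tau]\mapsto P_\theta\Phi_\theta^{-1}\tau\;.
\end{equation}
In particular, $P_\theta$ has constant rank on $S\times(0,\pi/2]$.
Hence $P_\theta$ is smooth and $\lVert G_\theta\rVert_p$ is locally bounded there.
Let $h_\theta$ be the metric on $H_{12}$ induced by \eqref{eq-hodge}.
Note that $h_{\pi/2}$ is the $L^2$-metric. Set
\begin{equation}
K_\theta=\Phi_\theta^{-1}\partial_\theta\Phi_\theta\;,\qquad L_\theta=\frac12(K_\theta+K_\theta^*)\;.
\end{equation}
These operators vanish outside the collar, and are matrices of functions of $u$ on the collar.

At $\theta=0$, the kernel is $W:=H_0\oplus H_3$.
We regard $W$ as a complex of flat bundles,
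graded by the cohomological degree, with differential $\delta:H_3^k\rightarrow H_0^{k+1}$.

\begin{prop}
\label{prop-coh}
For $\theta>0$, under the identification \eqref{eq-hodge},
\begin{equation}
\label{eq-coh1}
h_\theta^{-1}\n^{H_{12}}h_\theta=P_\theta\omega P_\theta\;,\qquad
h_\theta^{-1}\partial_\theta h_\theta=-2P_\theta L_\theta P_\theta\;.
\end{equation}
Under the identification $W=\Ker V_0$,
\begin{equation}
\label{eq-coh2}
\omega^W=P_0\omega P_0\;,\qquad \delta=P_0bP_0\;.
\end{equation}
\end{prop}

\begin{proof}
The Gauss-Manin connection is induced by $\n$, which commutes with $\Phi_\theta$.
Hence the derivatives $\n^{H_{12}}$ and $\partial_\theta$ on $H_{12}$
correspond to $P_\theta\n$ and $P_\theta(\partial_\theta+K_\theta)$ on $\Ker V_\theta$.
Differentiating the $L^2$-product of two sections of $\Ker V_\theta$ gives \eqref{eq-coh1}.
The first identity in \eqref{eq-coh2} is obtained in the same way.

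Let $(\sigma,\eta)\in\Ker V_0$.
On $IY$, the form $d\rho\wedge\sigma=d(\rho\sigma)$ is exact, so its harmonic projection vanishes.
The pair $(\rho\eta,(\rho-1)\eta)\in\FF_1\oplus\FF_2$ has difference $\eta$ on $IY$,
and its differential is the restriction of the form $d\rho\wedge\eta$ on $Z$.
Thus $\delta[\eta]=[d\rho\wedge\eta]$, which proves the last identity.
\end{proof}

\subsection{Intermediate results}
\label{ss-inter}

Set
\begin{equation}
\chi_3=\sum_k(-1)^k\rk H_3^k\;,\qquad m=\chi'(W)-\chi'(H_{12})\;.
\end{equation}
By the exactness of \eqref{eq-mv}, the cohomology of $(W,\delta)$ has the same rank as $H_{12}$ in each degree, and
\begin{equation}
\label{eq-m}
m=-\sum_k(-1)^k\rk\big(\delta|_{H_3^k}\big)\;,\qquad
\sum_k(-1)^k\rk\big(\beta|_{H_{12}^k}\big)=\chi_3+m\;.
\end{equation}

For $\theta\in(0,\pi/2]$, we define the relative torsion form
\begin{equation}
\label{eq-R}
\RR(\theta)=-\int_0^\infty\Big\{f^\wedge(X_{\theta,t})-f^\wedge(X_{0,t})
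+\frac m2\big(1-\gamma(t)\big)\Big\}\frac{dt}{t}\;.
\end{equation}
Let $\TMV(\theta)$ be the torsion form of \eqref{eq-mv}
for the metric $h_\theta$ on $H_{12}$ and the $L^2$-metrics on $H_0$ and $H_3$.
By \eqref{eq-atf}, Proposition \ref{prop-Phi}
and the identity $\chi(Z_0)+\chi(Z_3)=\chi(Z_1)+\chi(Z_2)$,
\begin{equation}
\label{eq-end}
\RR(\pi/2)=\TT_1+\TT_2-\TT-\TT_3\;,\qquad\TMV(\pi/2)=\TMV\;.
\end{equation}

\begin{thm}
\label{thm-anom}
The integral \eqref{eq-R} converges locally uniformly on $S\times(0,\pi/2]$.
Up to $\equiv$, the form
\begin{equation}
\label{eq-const}
\RR(\theta)-\TMV(\theta)+\chi_3\log\sin\theta
\end{equation}
does not depend on $\theta$.
\end{thm}

Let $P_*$ be the orthogonal projection from $\EE$ onto $\Ker(\delta^*-\delta)\subseteq W=\Ker V_0$.
The next result is used in the proofs of the two that follow it.

\begin{thm}
\label{thm-gap}
As $\theta\rightarrow0^+$, we have
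$\lVert P_\theta-P_*\rVert=\OO(\theta)$ and $\lVert G_\theta\rVert_p=\OO(\theta^{-1})$.
\end{thm}

\begin{thm}
\label{thm-R}
As $\theta\rightarrow0^+$, we have $\RR(\theta)=\TT(W)+m\log\theta+o(1)$.
\end{thm}

\begin{thm}
\label{thm-mv}
As $\theta\rightarrow0^+$, we have $\TMV(\theta)\equiv\TT(W)+(\chi_3+m)\log\theta+o(1)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-end} and Theorems \ref{thm-anom}, \ref{thm-R}, \ref{thm-mv},
\begin{align}
\begin{split}
\TT_1+\TT_2-\TT-\TT_3-\TMV&\equiv\RR(\theta)-\TMV(\theta)+\chi_3\log\sin\theta\\
&\equiv\chi_3\log\frac{\sin\theta}{\theta}+o(1)\;.
\end{split}
\end{align}
The left hand side lies in $Q^S$ and does not depend on $\theta$.
Letting $\theta\rightarrow0$, we see that it lies in $Q^{S,0}$.
\end{proof}

\section{An anomaly formula}
\label{s-anom}

This section proves Theorem \ref{thm-anom}.
In \textsection\ref{ss-limits}, we compute the limits as $t\rightarrow0$ and $t\rightarrow\infty$ for fixed $\theta$.
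In \textsection\ref{ss-trans}, we connect them by a transgression formula.
Throughout the section, we write
\begin{equation}
\ell(\theta,t)=\varphi\trs\big[L_\theta f'(X_{\theta,t})\big]\;.
\end{equation}

\subsection{Small and large time limits}
\label{ss-limits}

\begin{prop}
\label{prop-small}
As $t\rightarrow0$, we have
\begin{equation}
\label{eq-small}
f^\wedge(X_{\theta,t})=f^\wedge(X_{0,t})+\OO(t^\infty)\;,\qquad
\ell(\theta,t)=\chi_3\cot\theta+\OO(t^\infty)\;.
\end{equation}
The first estimate is uniform in $\theta\in[0,\pi/2]$, and the second is locally uniform in $\theta\in(0,\pi/2]$.
\end{prop}

\begin{proof}
Set $\psi_1=1-\rho$ and $\psi_2=\rho$.
Choose smooth real functions $\rho_1,\rho_2$ of $u$, equal to $0$ near $-1$ and to $1$ near $1$,
with $\rho_1=0$ for $u\leqslant2/3$ and $\rho_2=1$ for $u\geqslant-2/3$.
The supports of $\psi_j$ and $d\rho_j$ are disjoint. The matrix
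\begin{equation}
U_j=\exp\big(\theta(\rho-\rho_j)J\big)
\end{equation}
is the identity near $u=\pm1$.
It therefore extends to a unitary operator on $\EE$ preserving the boundary condition.
We have $U_jd_\theta U_j^{-1}=d+\theta\,d\rho_j\wedge J$.

\noindent\textit{Step 1.} We show that, uniformly in $\theta$,
\begin{equation}
\label{eq-local}
\big\lVert\psi_j\big(U_jf'(X_{\theta,t})U_j^{-1}-f'(X_{0,t})\big)\big\rVert_1=\OO(t^\infty)\;.
\end{equation}

Multiplying the forms of degree $k$ on $S$ by $t^{k/2}$ turns $X_{\theta,t}$ into $\sqrt tX_{\theta,1}$,
and does not affect a bound $\OO(t^\infty)$.
So we set $X=X_{0,1}$ and $X'=U_jX_{\theta,1}U_j^{-1}$, and, for $\lambda\in\Gamma$ and $t\leqslant1$,
\begin{equation}
R=(\lambda-\sqrt tX)^{-1}\;,\qquad R'=(\lambda-\sqrt tX')^{-1}\;.
\end{equation}
These resolvents are uniformly bounded by \eqref{eq-neumann}.
Since $\sqrt tXR=\lambda R-1$, we have $\lVert(1-V_0)R\rVert\leqslant C|\lambda|t^{-1/2}$,
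and so $\lVert R\rVert_p\leqslant C|\lambda|t^{-1/2}$.

The operator $X'-X$ is of order zero and is supported in $\mathrm{supp}\,d\rho_j$.
Choose a smooth function $\zeta$ of $u$, locally constant near $u=\pm1$ and outside the collar,
equal to $1$ on $\mathrm{supp}\,\psi_j$ and to $0$ on $\mathrm{supp}\,d\rho_j$.
Then $\psi_jR(X'-X)=\psi_j\,\mathrm{ad}_\zeta^n(R)(X'-X)$ for all $n$.
The operator $[\zeta,X]$ is bounded and commutes with $\zeta$,
and $[\zeta,R]=\sqrt tR[\zeta,X]R$. Therefore
\begin{equation}
\psi_j(R'-R)=\sqrt t\,\psi_jR(X'-X)R'=n!\,t^{(n+1)/2}\,\psi_j\big(R[\zeta,X]\big)^nR(X'-X)R'\;.
\end{equation}
For $n\geqslant p$, the trace norm of this operator is at most $C_n|\lambda|^pt^{(n+1-p)/2}$.
Integrating against $f'(\lambda)$ over $\Gamma$, we obtain \eqref{eq-local}.

\noindent\textit{Step 2.} We prove \eqref{eq-small}.

By \eqref{eq-local}, for any bounded even operator $A$,
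\begin{equation}
\label{eq-local2}
\trs\big[Af'(X_{\theta,t})\big]=\sum_{j=1,2}\trs\big[U_jAU_j^{-1}\psi_jf'(X_{0,t})\big]
+\lVert A\rVert\,\OO(t^\infty)\;.
\end{equation}
Taking $A=\NN$ gives the first estimate.

On the part of $\mathrm{supp}\,\psi_j$ inside the collar, \eqref{eq-Phi} reads $\Phi_\theta=E_jU_j$, where
\begin{equation}
E_1=\begin{pmatrix}1&0\\\cos\theta&-\sin\theta\end{pmatrix}\;,\qquad
E_2=\begin{pmatrix}\cos\theta&\sin\theta\\1&0\end{pmatrix}\;.
\end{equation}
On this set we thus have
\begin{equation}
U_jK_\theta U_j^{-1}=E_j^{-1}\partial_\theta E_j+(\rho-\rho_j)J
=\begin{pmatrix}0&0\\(-1)^{j-1}&\cot\theta\end{pmatrix}+(\rho-\rho_j)J\;.
\end{equation}
It follows that the diagonal part of $\sum_jU_jL_\theta U_j^{-1}\psi_j$
is $0$ on $\FF_0$ and $\cot\theta$ on $\FF_3$.
The operator $f'(X_{0,t})$ preserves the splitting $\EE=\FF_0\oplus\FF_3$.
Hence, for $A=L_\theta$, the sum in \eqref{eq-local2} is $\cot\theta\,\trs[f'(\mathscr D_{3,t})]$.
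By \eqref{eq-ms}, this equals $\chi_3\cot\theta$.
\end{proof}

For $t\geqslant1$, we apply Lemma \ref{lem-comp} with
$V=\sqrt tV_\theta/2$, $B=X_{\theta,t}-V$ and $B_0=P_\theta\omega P_\theta/2$.
For $\theta\in[0,\pi/2]$ and $\sqrt t\geqslant1+\lVert G_\theta\rVert_p$, it gives
\begin{equation}
\label{eq-large}
\big\lVert f'(X_{\theta,t})-f'(P_\theta\omega P_\theta/2)P_\theta\big\rVert_1
\leqslant C\big(1+\lVert G_\theta\rVert_p\big)t^{-1/2}\;,
\end{equation}
with $C$ independent of $\theta$ and $t$.
By \eqref{eq-rank}, in the same range,
\begin{equation}
\label{eq-large2}
\big|f^\wedge(X_{\theta,t})-\chi'(\Ker V_\theta)/2\big|\leqslant C\big(1+\lVert G_\theta\rVert_p\big)t^{-1/2}\;.
\end{equation}

\subsection{A transgression formula}
\label{ss-trans}

The operator $K_\theta$ does not preserve the boundary condition,
so we specify the spaces in which commutators are taken.
For $k\geqslant0$, let $\HH^k$ be the domain of $|V_0|^k$.
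Let $\HH^{-k}$ be its antidual, and let $\HH^\infty=\bigcap_k\HH^k$.
These are the usual Sobolev spaces on $Z$,
plus the reflection invariant parts of the Sobolev spaces on the double of $IY$.
They do not depend on $s\in S$ in the local trivializations given by horizontal transport, which preserve $u$.

By the product assumptions, the operators in \eqref{eq-super} extend to the double with smooth coefficients.
So do $b$ and $b^*$, which vanish near $u=\pm1$.
All these operators therefore act on the whole scale $(\HH^k)_{k\in\Z}$, and $f'(X_{\theta,t})$ is smoothing.
If $A$ is a smooth family of smoothing operators, multiplied on the left by $K_\theta$ or $K_\theta^*$,
then $A:\HH^{-1}\rightarrow\HH^0$ is of trace class.
The supertrace of its commutator with any bounded operator $\HH^0\rightarrow\HH^{-1}$ then vanishes.
Hence the usual rule
\begin{equation}
\label{eq-rule}
d\trs[A]=\trs\big[[\mathbb A,A]\big]
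\end{equation}
holds for the first order superconnections $\mathbb A$ below,
where $d$ now stands for the exterior derivative of the base.

\begin{prop}
\label{prop-trans}
For $\theta\in(0,\pi/2]$ and $t>0$, we have
\begin{equation}
\label{eq-trans}
\frac1t\,\partial_\theta f^\wedge(X_{\theta,t})\equiv-\partial_t\ell(\theta,t)\;.
\end{equation}
\end{prop}

\begin{proof}
Over $\widetilde S=S\times(0,\infty)$, consider the superconnections
\begin{align}
\begin{split}
\mathbb A'&=t^{\NN/2}\big(d_\theta+\n+i_{\mathcal T}+dt\wedge\partial_t\big)t^{-\NN/2}\;,\\
\mathbb A''&=t^{-\NN/2}\big(d_\theta^*+\n+\omega-\mathcal T^*\!\wedge+dt\wedge\partial_t\big)t^{\NN/2}\;.
\end{split}
\end{align}
The first is flat by \eqref{eq-commute} and Proposition \ref{prop-Phi}.
The second is its adjoint, so it is flat too. Set
\begin{equation}
\widetilde X=\frac12(\mathbb A''-\mathbb A')=X_{\theta,t}+\frac{\NN}{2t}dt\;.
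\end{equation}
Both superconnections preserve the smooth sections of $\HH^\infty$
and commute with $\widetilde X^2=-[\mathbb A',\mathbb A'']/4$.
As $f'$ is even, they commute with the smoothing operator $f'(\widetilde X)$.

Differentiating $d_\theta=\Phi_\theta^{-1}d\,\Phi_\theta$ gives $[d_\theta,K_\theta]=b$ on $\EE$.
Let $x,y\in\HH^\infty$.
The form $K_\theta x$ is smooth up to the boundary, and $y$ satisfies the absolute boundary condition.
Green's formula therefore has no boundary term, and yields
\begin{equation}
\langle K_\theta x,d_\theta^*y\rangle-\langle d_\theta x,K_\theta^*y\rangle=\langle bx,y\rangle\;.
\end{equation}
This says that $[d_\theta,K_\theta]=b$ and $[d_\theta^*,K_\theta^*]=-b^*$ as maps $\HH^\infty\rightarrow\HH^{-1}$.
The other terms of $\mathbb A'$ and $\mathbb A''$ commute with $K_\theta$ and $K_\theta^*$ by \eqref{eq-commute}.
No boundary term arises from $\n$, because horizontal vectors are tangent to $\{u=\pm1\}$. Thus
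\begin{equation}
[\mathbb A',K_\theta]+[\mathbb A'',K_\theta^*]=\sqrt t\,(b-b^*)=-2\,\partial_\theta\widetilde X\;.
\end{equation}
We apply \eqref{eq-rule} to the pairs $(\mathbb A',K_\theta f'(\widetilde X))$
and $(\mathbb A'',K_\theta^*f'(\widetilde X))$.
With \eqref{eq-ms}, we get
\begin{equation}
\label{eq-trans2}
\partial_\theta\trs\big[f(\widetilde X)\big]=\trs\big[(\partial_\theta\widetilde X)f'(\widetilde X)\big]
=-d^{\widetilde S}\trs\big[L_\theta f'(\widetilde X)\big]\;.
\end{equation}
By \eqref{eq-ms}, the coefficient of $dt$ in $\trs[f(\widetilde X)]$ is $t^{-1}\trs[\NN f'(X_{\theta,t})/2]$.
The coefficient of $dt$ on the right of \eqref{eq-trans2}
is $-\partial_t\trs[L_\theta f'(X_{\theta,t})]$ plus an exact form on $S$.
Applying $\varphi$, we obtain \eqref{eq-trans}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-anom}]
The convergence of \eqref{eq-R} follows from \eqref{eq-small} and \eqref{eq-large2}.
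By \eqref{eq-large}, as $t\rightarrow\infty$, the form $\ell(\theta,t)$ tends, locally uniformly in $\theta>0$, to
\begin{equation}
\ell(\theta,\infty)=\varphi\trs\big[P_\theta L_\theta P_\theta\,f'(P_\theta\omega P_\theta/2)\big]\;.
\end{equation}
We integrate \eqref{eq-trans} over $[\theta_1,\theta_2]\times[t_1,t_2]$,
and let $t_1\rightarrow0$ and $t_2\rightarrow\infty$.
By \eqref{eq-small},
\begin{equation}
\RR(\theta_2)-\RR(\theta_1)\equiv\int_{\theta_1}^{\theta_2}\big(\ell(\theta,\infty)-\chi_3\cot\theta\big)d\theta\;.
\end{equation}
In \eqref{eq-mv}, the bundle $H_{12}^k$ has degree $3k+1$, whose parity is opposite to that of $k$.
Hence \eqref{eq-fd-anom} and \eqref{eq-coh1} give
\begin{equation}
\TMV(\theta_2)-\TMV(\theta_1)\equiv\int_{\theta_1}^{\theta_2}\ell(\theta,\infty)\,d\theta\;.
\end{equation}
Subtracting these two relations proves Theorem \ref{thm-anom}.
\end{proof}

\section{Small eigenvalues and the relative torsion form}
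\label{s-small}

Here we let $\theta$ tend to $0$.
We prove Theorem \ref{thm-gap} in \textsection\ref{ss-gap} and Theorem \ref{thm-R} in \textsection\ref{ss-R}.

\subsection{Spectral gap}
\label{ss-gap}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Consider the compact normal operators
\begin{equation}
A_\theta=(1-V_\theta/\theta)^{-1}\;,\qquad A_*=\big(1-(\delta^*-\delta)\big)^{-1}P_0\;.
\end{equation}
We apply \eqref{eq-comp1} with $V=V_0/\theta$, $B=b^*-b$ and $B_0=\delta^*-\delta$.
By \eqref{eq-coh2}, $P_0BP_0=B_0$, so
\begin{equation}
\label{eq-A}
\lVert A_\theta-A_*\rVert_p=\OO(\theta)\;.
\end{equation}

The map $\delta$ has constant rank.
Hence, over a compact subset of $S$, there is $c>0$ such that
the spectrum of $A_*$ meets the disc $|z-1|<2c$ at most at $1$.
The corresponding spectral projection is $P_*$.
By \eqref{eq-A} and the Cauchy formula,
the spectral projection $\Pi_\theta$ of $A_\theta$ for the disc $|z-1|<c$ is $P_*+\OO(\theta)$.
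For small $\theta$, the exactness of \eqref{eq-mv} and \eqref{eq-hodge} now give
\begin{equation}
\rk\Pi_\theta=\rk P_*=\rk H_{12}=\rk P_\theta\;.
\end{equation}
The range of $\Pi_\theta$ contains $\Ker V_\theta$.
Thus $\Pi_\theta=P_\theta$, which proves the first estimate.

It also follows that every nonzero eigenvalue $\mu$ of $V_\theta/\theta$
satisfies $|(1-\mu)^{-1}-1|\geqslant c$, that is, $|\mu|^{-1}\leqslant c^{-1}|1-\mu|^{-1}$.
Therefore $\theta\lVert G_\theta\rVert_p\leqslant c^{-1}\lVert A_\theta\rVert_p$, which is bounded by \eqref{eq-A}.
\end{proof}

\subsection{Asymptotics of $\RR(\theta)$}
\label{ss-R}

\begin{proof}[Proof of Theorem \ref{thm-R}]
We replace $t$ by $\theta^2t$ in \eqref{eq-tf}
and use Frullani's integral $\int_0^\infty(\gamma(\theta^2t)-\gamma(t))\,dt/t=-2\log\theta$.
Comparing with \eqref{eq-R}, we find
\begin{equation}
\label{eq-e}
\RR(\theta)-\TT(W)-m\log\theta=-\int_0^\infty e(\theta,t)\frac{dt}{t}\;,
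\end{equation}
where
\begin{equation}
e(\theta,t)=\Big(f^\wedge(X_{\theta,t})-f^\wedge(X^W_{\theta^2t})\Big)
-\Big(f^\wedge(X_{0,t})-\frac{\chi'(W)}{2}\Big)\;.
\end{equation}
Since $X_{\theta,t}-X_{0,t}=\theta\sqrt t\,(b^*-b)/2$,
the form $e(\theta,t)$ tends to $0$ with $\theta$, locally uniformly in $t>0$.
By \eqref{eq-large2}, the second parenthesis is $\OO(t^{-1/2})$ for $t\geqslant1$.
We now bound $e(\theta,t)$ on three intervals, uniformly for small $\theta$.

For $t\leqslant1$, \eqref{eq-small} and \eqref{eq-fd} give $e(\theta,t)=\OO(t^{1/2})$.

For $1\leqslant t\leqslant\theta^{-3}$, we apply Lemma \ref{lem-comp} with
\begin{equation}
V=\frac{\sqrt t}{2}V_0\;,\qquad B=X_{\theta,t}-V\;,\qquad B_0=X^W_{\theta^2t}\;.
\end{equation}
The operators $B^{[+]}$ and $B_0^{[+]}$ are uniformly bounded, and $\lVert B\rVert=\OO(1+\theta\sqrt t)$.
By \eqref{eq-coh2}, $P_0BP_0-B_0=-P_0\hat c(\mathcal T)P_0/(2\sqrt t)$.
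Thus $\e=\OO(t^{-1/2}+\theta^2t^{1/2})=\OO(t^{-1/6})$,
and \eqref{eq-comp2} gives $e(\theta,t)=\OO(t^{-1/6})$.

For $t\geqslant\theta^{-3}$, we use Theorem \ref{thm-gap}, \eqref{eq-large2} and \eqref{eq-fd}.
They show that $f^\wedge(X_{\theta,t})$ and $f^\wedge(X^W_{\theta^2t})$
are both equal to $\chi'(H_{12})/2+\OO(\theta^{-1}t^{-1/2})$.
Hence $e(\theta,t)=\OO(\theta^{-1}t^{-1/2})$.

By dominated convergence, the contribution of the first two intervals to \eqref{eq-e} tends to $0$.
The third interval contributes $\OO(\theta^{1/2})$.
This proves Theorem \ref{thm-R}.
\end{proof}

\section{Torsion form of the Mayer-Vietoris exact sequence}
\label{s-mv}

It remains to prove Theorem \ref{thm-mv}.
We show that, once $\beta$ is rescaled,
the sequence \eqref{eq-mv} converges to a direct sum of four-term sequences.

\begin{proof}[Proof of Theorem \ref{thm-mv}]
Let $\TMV'(\theta)$ be defined as $\TMV(\theta)$, with $\beta$ replaced by $\theta^{-1}\beta$.
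By Lemma \ref{lem-scale} and \eqref{eq-m},
\begin{equation}
\label{eq-mv-scale}
\TMV(\theta)\equiv\TMV'(\theta)+(\chi_3+m)\log\theta\;.
\end{equation}

We identify $(H_{12},h_\theta)$ with $\Ker V_\theta$, and $H_0$, $H_3$ with spaces of harmonic forms.
By \eqref{eq-Phi-inv} and \eqref{eq-Phi}, we have, in the $L^2$ operator norm,
\begin{equation}
\Phi_\theta^{-1}\big(\sigma|_{Z_1},\sigma|_{Z_2}\big)=(\sigma,0)+\OO(\theta)\;,\qquad
\theta^{-1}(\tau_1-\tau_2)|_{IY}=\eta+\OO(\theta)\;,
\end{equation}
where $(\tau_1,\tau_2)=\Phi_\theta(\sigma,\eta)$.
Let $\mathrm{pr}_3:\EE\rightarrow H_3$ be the orthogonal projection.
By \eqref{eq-hodge}, it follows that
\begin{equation}
\label{eq-maps}
\alpha=P_\theta|_{H_0}+\OO(\theta)\;,\qquad
\theta^{-1}\beta=\mathrm{pr}_3|_{\Ker V_\theta}+\OO(\theta)\;.
\end{equation}

Write $\delta^k$ for the map $\delta:H_3^k\rightarrow H_0^{k+1}$.
In degree $k$, the range of $P_*$ is
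\begin{equation}
(\im\delta^{k-1})^\perp\oplus\Ker\delta^k\simeq\Coker\delta^{k-1}\oplus\Ker\delta^k\;.
\end{equation}
By Theorem \ref{thm-gap}, for small $\theta$,
the map $P_\theta(P_*P_\theta P_*)^{-1/2}$ is a graded isometry from $\im P_*$ onto $\Ker V_\theta$,
and it differs from the inclusion of $\im P_*$ by $\OO(\theta)$.
We use it to identify the two spaces.
By \eqref{eq-maps}, $\alpha$ converges to the projection $H_0^k\rightarrow\Coker\delta^{k-1}$.
Likewise, $\theta^{-1}\beta$ converges to the map
that is zero on $\Coker\delta^{k-1}$ and is the inclusion on $\Ker\delta^k$.
By \eqref{eq-coh1} and \eqref{eq-coh2}, the form $h_\theta^{-1}\n^{H_{12}}h_\theta$ converges to $P_*\omega^WP_*$.
By \textsection\ref{ss-tf}(a), this limit is $\omega^{\Coker\delta^{k-1}}\oplus\omega^{\Ker\delta^k}$.

Thus the data defining $\TMV'(\theta)$ converge to those of the orthogonal sum over $k$ of the exact sequences
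\begin{equation}
0\rightarrow\Ker\delta^k\rightarrow H_3^k\rightarrow H_0^{k+1}\rightarrow\Coker\delta^k\rightarrow0\;,
\end{equation}
in which $H_3^k$ has degree $3k+2$.
All the complexes involved are exact, so the ranks of their differentials are constant.
By the continuity noted in \textsection\ref{ss-tf},
$\TMV'(\theta)$ converges to the sum of the torsion forms of these sequences.
Since $3k+2$ and $k$ have the same parity, Lemma \ref{lem-four} gives
\begin{equation}
\lim_{\theta\rightarrow0}\TMV'(\theta)\equiv\sum_k\TT\big(0\rightarrow H_3^k\rightarrow H_0^{k+1}\rightarrow0\big)=\TT(W)\;.
\end{equation}
Together with \eqref{eq-mv-scale}, this proves Theorem \ref{thm-mv}.
\end{proof}

\end{document}
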